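\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\GG}{{\cal G}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sd}{\mathbin{\triangle}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Sublinear separators, shallow cliques and the threshold for subexponential expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GG$ be a hereditary graph class. We prove that balanced separators of size $O(n/\log n)$ force $\GG$ to have bounded expansion, and that separators of size $o(n/\log n)$ force it to have subexponential expansion. Both thresholds are exact. We also show that separators of size $O(n^{1-\varepsilon})$ force the expansion to be $O(k^{1/\varepsilon-1})$, which is optimal up to a constant factor. The main step is to find, in every graph of large average degree, a clique minor whose order is exponential in its depth.
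\end{abstract}

The theory of bounded expansion, due to Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{grad2,nesbook}, measures the sparsity of a graph through its shallow minors. We begin with the notation.

The \emph{density} of a graph $H$ is $|E(H)|/|V(H)|$. We call $H$ a \emph{$k$-minor} of $G$ if it arises from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $k$. We write $\nabla_k(G)$ for the largest density of a $k$-minor of $G$, and $\omega_k(G)$ for the largest $h$ such that $K_h$ is a $k$-minor of $G$. For a class $\GG$, the corresponding suprema are $\nabla_k(\GG)$ and $\omega_k(\GG)$. The class has \emph{bounded expansion} if $\nabla_k(\GG)<\infty$ for all $k$, and \emph{subexponential expansion} if $\nabla_k(\GG)\le e^{o(k)}$.

A set $X$ of vertices of an $n$-vertex graph is a \emph{balanced separator} if the other vertices can be divided into two sets, each of size at most $2n/3$, with no edges between them. Let $s_\GG(n)$ be the least integer $s$ such that all graphs of $\GG$ on at most $n$ vertices have balanced separators of size at most $s$. A class is \emph{hereditary} if it is closed under taking induced subgraphs.

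Using a theorem of Plotkin, Rao and Smith~\cite{plotkin}, Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{grad2} showed that subexponential expansion implies $s_\GG(n)=o(n)$. The first result in the opposite direction was the following.

\begin{theorem}[Dvo\v{r}\'ak~\cite{twd}]\label{thm-dvorak}
If a subgraph-closed class $\GG$ has bounded maximum degree and $s_\GG(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$, then $\nabla_k(\GG)=O\bigl(e^{k^{3/4}}\bigr)$.
\end{theorem}

Dvo\v{r}\'ak and Norin~\cite{dn16} removed the assumption on the degrees and improved the bound to $O(k^{5/\varepsilon^2})$. The best bound known so far comes from an argument of Esperet and Raymond~\cite{er}, in the form given by Dvo\v{r}\'ak~\cite{note}: for hereditary classes, $\nabla_k(\GG)=O(k^{1/\varepsilon-1}\operatorname{polylog} k)$.

All these results concern separators that are smaller than linear by a polynomial factor. Some restriction beyond $s_\GG(n)=o(n)$ is needed, as an example in~\cite{twd} has $s_\GG(n)=O(n/\log n)$ and exponential expansion. Near this boundary, even the behavior of $\nabla_0$ has not been determined. Strengthening a theorem of Lipton, Rose and Tarjan~\cite{lrt}, Fox and Pach~\cite{foxpach} proved that a hereditary class with separators of size $n/(\log n\,(\log\log n)^{1+\varepsilon})$ has bounded average degree. Moshkovitz and Shapira~\cite{ms} showed that separators of size $n(\log\log n)^2/\log n$ do not suffice.

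Our main result locates the thresholds exactly, and also removes the polylogarithmic factor from the bound of Esperet and Raymond.

\begin{theorem}\label{thm-main}
Let $\GG$ be a hereditary class of graphs.
\begin{itemize}
\item[\rm(a)] If $s_\GG(n)=o(n/\log n)$, then $\GG$ has subexponential expansion.
\item[\rm(b)] If $s_\GG(n)=O(n/\log^\alpha n)$ for some $\alpha\ge 1$, then $\nabla_k(\GG)\le e^{O(k^{1/\alpha})}$. In particular, if $s_\GG(n)=O(n/\log n)$, then $\GG$ has bounded expansion.
\item[\rm(c)] If $s_\GG(n)\le cn^{1-\varepsilon}$ for all $n\ge 1$, where $c\ge 1$ and $0<\varepsilon\le 1$, then for all $k\ge 1$,
$$\nabla_k(\GG)\le 4\bigl(2^{17}c/\varepsilon^2\bigr)^{1/\varepsilon}\,k^{1/\varepsilon-1}.$$
\end{itemize}
\end{theorem}

Thus the conclusion of Theorem~\ref{thm-dvorak} holds already for separators of size $n/\log^\alpha n$ with $\alpha>4/3$, whatever the degrees. Each part of Theorem~\ref{thm-main} is best possible. For (c), a class with $s_\GG(n)=O(n^{1-\varepsilon})$ and $\nabla_k(\GG)=\Omega(k^{1/\varepsilon-1})$ is given in~\cite{note}. For (a) and (b), we have the following.

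\begin{theorem}\label{thm-tight}
There exist subgraph-closed classes with the following properties.
\begin{itemize}
\item[\rm(a)] For every $\alpha\ge 1$, a class $\GG$ with $s_\GG(n)=O(n/\log^\alpha n)$ and $\nabla_k(\GG)\ge e^{\Omega(k^{1/\alpha})}$.
\item[\rm(b)] For every unbounded non-decreasing function $f:\mathbf{N}\to[1,\infty)$, a class $\GG$ with $s_\GG(n)=O(f(n)\,n/\log n)$ and $\nabla_0(\GG)=\infty$.
\end{itemize}
\end{theorem}

Part (a) is a routine extension of the example from~\cite{twd}, which is the case $\alpha=1$. Part (b) improves the result of Moshkovitz and Shapira. Together with Theorem~\ref{thm-main}(b), it shows that the exact threshold for bounded average degree is $n/\log n$, closing the gap between~\cite{foxpach} and~\cite{ms}.

It is easy to show that small separators exclude large shallow clique minors. The difficulty is to pass from cliques to density, since a graph of large girth can have large average degree and no cycle at all among its minors of small depth. The usual approach finds an expander in a dense graph, and the logarithmic losses in this step keep it from reaching the threshold. We prove instead that density always forces a clique minor of exponential order at some depth.

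\begin{theorem}\label{thm-clique}
There exists a constant $C$ such that for every graph $G$ with at least one edge and every integer $k\ge 1$,
$$\log\nabla_k(G)\le C+Ck\,\sup_{m\ge k}\frac{\log\omega_m(G)}{m}.$$
\end{theorem}

In particular, a graph of large average degree $d$ contains, for some $m\ge 1$, a clique of order $d^{\Omega(m)}$ as an $m$-minor. Since $\omega_k(G)\le 2\nabla_k(G)+1$, we obtain a consequence that makes no reference to separators.

\begin{corollary}\label{cor-omega}
For any class $\GG$, we have $\nabla_k(\GG)\le e^{O(k)}$ if and only if $\omega_k(\GG)\le e^{O(k)}$, and $\nabla_k(\GG)\le e^{o(k)}$ if and only if $\omega_k(\GG)\le e^{o(k)}$.
\end{corollary}

The analogous statement for polynomial bounds is due to Dvo\v{r}\'ak~\cite{classes}. He deduced that if a nowhere dense class (one with $\omega_k(\GG)<\infty$ for all $k$) does not have bounded expansion, then $\omega_k(\GG)$ has no polynomial bound. By Corollary~\ref{cor-omega}, it has no exponential bound either.

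The proof of Theorem~\ref{thm-clique} has three parts. In Section~\ref{sec-balls}, we show that in the absence of large shallow cliques, deleting few vertices makes all balls small. In Section~\ref{sec-girth}, we use this to construct, in a nearly regular graph without short cycles, exponentially many walks of each length that are determined by their ends. This is impossible in a finite graph. Section~\ref{sec-clique} reduces the general case to this one. The examples for Theorem~\ref{thm-tight} are in Section~\ref{sec-examples}, and Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.

\section{Preliminary results}\label{sec-prelim}

Graphs are finite and simple, and $\log$ is the natural logarithm. A graph of density $\rho$ has a subgraph of minimum degree at least $\rho$, and a bipartite subgraph of density at least $\rho/2$. From probability theory, we need only the union bound, linearity of expectation and Markov's inequality.

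Depths of minors compose in the following standard way.

\begin{observation}\label{obs-comp}
A $k_2$-minor of a $k_1$-minor of $G$ is a $(k_1+k_2(2k_1+1))$-minor of $G$.
\end{observation}

We denote the treewidth of $G$ by $\tw(G)$. It does not increase under taking minors, and it is related to separators by the next two results.

\begin{lemma}[Robertson and Seymour~\cite{rs2}]\label{lemma-tw}
Every graph $G$ has a balanced separator of size at most $\tw(G)+1$.
\end{lemma}

\begin{theorem}[Dvo\v{r}\'ak and Norin~\cite{dn19}]\label{thm-dn}
If all subgraphs of $G$ have balanced separators of size at most $s$, then $\tw(G)\le 15s$.
\end{theorem}

Finally, our examples use regular graphs of logarithmic girth.

\begin{theorem}[Erd\H{o}s and Sachs~\cite{es}]\label{thm-es}
For all integers $d,g\ge 3$, there exists a $d$-regular graph of girth at least $g$ with at most $d^g$ vertices.
\end{theorem}

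\section{Clique minors and balls}\label{sec-balls}

A \emph{ball of radius $R$} in a graph is the set of vertices at distance at most $R$ from some vertex. Qualitative statements like the next lemma are known for nowhere dense classes~\cite{structural}. With $|X|/2$ in place of $|X|/h$ and a larger depth, a polynomial bound follows from the work of Bousquet et al.~\cite{brambles}. We need a bound that is polynomial in all parameters. The proof uses dependent random choice, see~\cite{drc}.

\begin{lemma}\label{lemma-balls}
Let $h\ge 2$ and $R\ge 1$ be integers, let $G$ be a graph with $\omega_R(G)<h$, and let $X\subseteq V(G)$. There exists a set $W\subseteq V(G)$ of size at most $4h^9(R+1)^2$ such that every ball of radius $R$ in $G-W$ contains at most $|X|/h$ vertices of $X$.
\end{lemma}
\begin{proof}
Suppose that there is no such set; in particular, $X\neq\emptyset$. Let
$$m=2h^2,\qquad \beta=\frac{1}{2h^3},\qquad \rho=\frac{\beta}{h^4(R+1)}.$$
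For $i=1,\ldots,m$ in turn, we define a tree $T_i$ and a set $Z_i$ of at most $(R+1)/\rho$ vertices. The union of $Z_1,\ldots,Z_{i-1}$ has size at most $m(R+1)/\rho=4h^9(R+1)^2$. Hence, after deleting it from $G$, some ball of radius $R$ contains more than $|X|/h$ vertices of $X$. Let $c_i$ be its center, let $T_i$ be its breadth-first search tree rooted at $c_i$, and let $X_i=X\cap V(T_i)$. For $x\in X_i$, let $P_i(x)$ be the path in $T_i$ from $c_i$ to $x$. Let $Z_i$ consist of the vertices lying on more than $\rho|X|$ of these paths. Each path has at most $R+1$ vertices, so $|Z_i|\le (R+1)/\rho$. The construction ensures the following.
\begin{itemize}
\item[($\star$)] \emph{If $i<j$, then each vertex of $T_j$ lies on $P_i(x)$ for at most $\rho|X|$ vertices $x\in X_i$.}
\end{itemize}

Call a pair $\{i,j\}$ of distinct indices \emph{thin} if $|X_i\cap X_j|<\beta|X|$. For a uniformly random $x\in X$, the set $\{i:x\in X_i\}$ has expected size greater than $m/h=2h$, and the expected number of thin pairs in it is at most $\beta m^2/2=h$. Fix $x$ for which the size exceeds the number of thin pairs by at least $h$, and discard one index from each thin pair. We obtain a set $I$ of $h$ indices containing no thin pair.

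For each pair $e=\{i,j\}\subseteq I$, choose $x_e\in X_i\cap X_j$ uniformly and independently at random, and let $P_{i,e}=P_i(x_e)$ and $P_{j,e}=P_j(x_e)$. Consider indices $i<j$ in $I$ and pairs $e\ni i$ and $f\ni j$. By ($\star$), any fixed vertex of $T_j$ lies on $P_{i,e}$ with probability at most $\rho/\beta$. If $e\neq f$, then $P_{i,e}$ and $P_{j,f}$ are independent, and so they intersect with probability at most $(R+1)\rho/\beta=h^{-4}$. If $e=f$, then $c_j$ lies on $P_{i,e}$ with probability at most $h^{-4}$. There are fewer than $h^4$ choices of $(i,j,e,f)$, so we can fix the vertices $x_e$ so that none of these events occurs.

For $e=\{i,j\}\subseteq I$ with $i<j$, the paths $P_{i,e}$ and $P_{j,e}$ both contain $x_e$. Let $P'_{i,e}=P_{i,e}$, and let $P'_{j,e}$ be the longest initial segment of $P_{j,e}$ disjoint from $P_{i,e}$. This segment contains $c_j$, and its last vertex has a neighbor in $P'_{i,e}$. For $i\in I$, the union of the paths $P'_{i,e}$ over all $e\ni i$ is a subtree of $T_i$ containing $c_i$, and thus it has radius at most $R$. These $h$ trees are pairwise disjoint and pairwise adjacent, which contradicts $\omega_R(G)<h$.
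\end{proof}

\section{Clique minors in graphs of large girth}\label{sec-girth}

This section contains the central argument. Assuming that there are no large shallow cliques, Lemma~\ref{lemma-balls} provides for each vertex $z$ and each scale $t$ a small set $W_t(z)$. For most walks of length $2t$ with midpoint $z$, every short walk with the same ends has to meet $W_t(z)$. We forbid the exceptional walks, as well as two other rare kinds. If two of the remaining walks have the same ends, we then show that they come close to each other at half of their length, at a quarter of it, and so on, until they share their first edge. The final count of walks with no forbidden subwalk uses the inductive method of Rosenfeld~\cite{rosenfeld}.

\begin{lemma}\label{lemma-core}
Let $a\ge 100$ be an integer and let $d=a^{200}$. Let $G$ be a graph with maximum degree at most $d$, density at least $7d/a$, and no cycle of length at most $12$. Then $\omega_{10t}(G)\ge a^{2t}$ for some integer $t\ge 2$.
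\end{lemma}
\begin{proof}
Suppose that $\omega_{10t}(G)<a^{2t}$ for all $t\ge 2$, and let $n=|V(G)|$. For a vertex $z$, let $N_t(z)$ be the set of vertices joined to $z$ by a walk of length exactly $t$ in $G$. Note that $|N_t(z)|\le d^t$.

Let $W_1(z)=\{z\}$. For $t\ge 2$, apply Lemma~\ref{lemma-balls} with $h=a^{2t}$, $R=10t$ and $X=N_t(z)$, and let $W_t(z)$ be the resulting set with $z$ added. Since $4(10t+1)^2+1\le a^t$ for $t\ge 2$, we have $z\in W_t(z)$ and $|W_t(z)|\le a^{19t}$ for all $t\ge 1$. Moreover, for $t\ge 2$,
\begin{equation}\label{eq-ball}
\text{each ball of radius $10t$ in $G-W_t(z)$ has at most $d^t/a^{2t}$ vertices in $N_t(z)$.}
\end{equation}

Call a vertex $w$ \emph{popular} if, for some $t\ge 1$, it belongs to $W_t(z)$ for more than $a^{20t}$ vertices $z$. There are at most $\sum_{t\ge 1}n/a^t\le 2n/a$ popular vertices, and at least $5nd/a$ edges remain after deleting them. Hence $G$ has a subgraph $G'$ of minimum degree at least $5d/a$ that contains no popular vertex.

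Let $y\in V(G')$ and $\ell\ge 2$. For each $w\in W_\ell(y)\cap V(G')$ whose distance from $y$ in $G'$ is at most $3\ell$, fix a shortest path from $w$ to $y$ in $G'$. Let $U_\ell(y)$ be the set of all vertices of these paths. Then
$$|U_\ell(y)|\le (3\ell+1)a^{19\ell}\le a^{20\ell}.$$

Walks are directed, and a \emph{subwalk} consists of consecutive vertices of a walk in their original order. Consider a walk $v_0v_1\ldots v_\ell$ in $G'$ with $\ell\ge 2$, and let $t=\lceil \ell/2\rceil$. We say that the walk is \emph{bad} if at least one of the following holds.
\begin{itemize}
\item[(B1)] The graph $G-W_t(v_t)$ contains a walk of length at most $10t$ from $v_0$ to $v_\ell$.
\item[(B2)] The sets $W_t(v_t)$ and $U_\ell(v_\ell)$ intersect.
\item[(B3)] There exist an integer $j$ with $1\le j<\ell/2$ and a vertex $z\in N_j(v_0)$ such that $v_\ell\in W_j(z)$.
\end{itemize}
A walk in $G'$ is \emph{clean} if none of its subwalks, including itself, is bad. A bad walk is \emph{minimal} if all its proper subwalks are clean. We prove two claims.

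\begin{itemize}
\item[(I)] \emph{A clean walk is determined by its length, its first vertex and its last vertex.}
\end{itemize}

Let $p_0\ldots p_L$ and $q_0\ldots q_L$ be clean walks with $L\ge 1$, $p_0=q_0$ and $p_L=q_L$. By induction on $L$, it suffices to show that $p_1=q_1$. Say that $\ell\in\{1,\ldots,L\}$ is \emph{met} if $q_b\in W_\ell(p_\ell)$ for some $b\le\min(2\ell,L)$. Since $q_L=p_L\in W_L(p_L)$, the index $L$ is met.

Suppose that $\ell\ge 2$ is met, with $q_b\in W_\ell(p_\ell)$ and $b\le 2\ell$. We show that $t=\lceil\ell/2\rceil$ is met as well. Going through $q_0=p_0$, we see that the distance between $q_b$ and $p_\ell$ in $G'$ is at most $b+\ell\le 3\ell$. Hence there is a path $S$ of length at most $3\ell$ from $q_b$ to $p_\ell$ with $V(S)\subseteq U_\ell(p_\ell)$. The walk $q_0\ldots q_b$ followed by $S$ leads from $p_0$ to $p_\ell$, and its length is at most $5\ell\le 10t$. Since $p_0\ldots p_\ell$ does not satisfy (B1), this walk intersects $W_t(p_t)$. Since $p_0\ldots p_\ell$ does not satisfy (B2), the path $S$ is disjoint from $W_t(p_t)$. Therefore $q_{b'}\in W_t(p_t)$ for some $b'\le b$. If $b'>2t$, then $q_0\ldots q_{b'}$ satisfies (B3) with $j=t$ and $z=p_t$, which is impossible. Thus $b'\le 2t$, and $t$ is met.

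Repeating this step, we conclude that $1$ is met, that is, $q_b=p_1$ for some $b\le 2$. The vertex $p_1$ is adjacent to $q_0$, and $G$ has no loops or triangles. Hence $b=1$, which proves (I).

\begin{itemize}
\item[(II)] \emph{For every $y\in V(G')$ and $\ell\ge 2$, at most $3(d/a)^\ell$ minimal bad walks of length $\ell$ end in $y$.}
\end{itemize}

Let $t=\lceil\ell/2\rceil$, so that $\ell/2\le t\le 2\ell/3$. We show that each of the three conditions is satisfied by at most $(d/a)^\ell=a^{199\ell}$ minimal bad walks $v_0\ldots v_\ell$ with $v_\ell=y$. By (I), every proper subwalk of such a walk is determined by its length and its ends.

Consider (B1). If $\ell=2$, then $v_0=v_2$, as otherwise $G$ would have a cycle of length at most $12$. This leaves at most $d\le (d/a)^2$ walks. If $\ell\ge 3$, then $t\ge 2$. There are at most $d^{\ell-t}$ choices for $v_t\ldots v_\ell$. The vertex $v_0$ belongs to $N_t(v_t)$ and to the ball of radius $10t$ around $y$ in $G-W_t(v_t)$, so by (\ref{eq-ball}) there are at most $d^t/a^{2t}$ choices for it. The subwalk $v_0\ldots v_t$ is then determined. In total, we have at most $d^\ell/a^{2t}\le (d/a)^\ell$ walks.

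Consider (B2). No vertex of $U_\ell(y)$ is popular, so there are at most $a^{20\ell}a^{20t}\le a^{40\ell}$ choices for $v_t$. The subwalk $v_t\ldots v_\ell$ is then determined, and there are at most $d^t$ choices for $v_0\ldots v_t$. In total, we have at most $a^{40\ell}d^{2\ell/3}\le a^{199\ell}$ walks.

Consider (B3). Here $\ell\ge 3$, and $j+1\le(\ell+1)/2\le 2\ell/3$. There are fewer than $\ell$ choices for $j$. As $y$ is not popular, there are at most $a^{20j}\le a^{10\ell}$ choices for $z$. There are at most $d^j$ choices for $v_0\in N_j(z)$ and at most $d$ choices for $v_{\ell-1}$. The subwalk $v_0\ldots v_{\ell-1}$ is then determined. In total, we have at most $\ell a^{10\ell}d^{2\ell/3}\le a^{199\ell}$ walks. This proves (II).

\bigskip

Let $c_\ell$ be the number of clean walks of length $\ell$, so that $c_0=|V(G')|>0$. Let $\lambda=3d/a$. We prove by induction that $c_{\ell+1}\ge\lambda c_\ell$ for all $\ell\ge 0$.

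Adding a new first vertex to the clean walks of length $\ell$ in all possible ways gives at least $(5d/a)c_\ell=\frac53\lambda c_\ell$ distinct walks $v_0\ldots v_{\ell+1}$ in $G'$. If such a walk is not clean, then it has a minimal bad subwalk. This subwalk must be $v_0\ldots v_j$ for some $j\ge 2$, and the rest $v_j\ldots v_{\ell+1}$ is clean. By (II), this happens for at most $3(d/a)^jc_{\ell+1-j}$ walks for each $j$. The induction hypothesis gives $c_{\ell+1-j}\le\lambda^{1-j}c_\ell$, and so
$$c_{\ell+1}\ge \frac53\lambda c_\ell-\sum_{j\ge 2}3(d/a)^j\lambda^{1-j}c_\ell=\Bigl(\frac53-\sum_{j\ge 2}3^{1-j}\Bigr)\lambda c_\ell=\frac76\lambda c_\ell\ge\lambda c_\ell.$$
Since $\lambda>1$, the sequence $c_\ell$ is unbounded. However, (I) implies that $c_\ell\le n^2$ for all $\ell$. This is a contradiction.
\end{proof}

\section{Clique minors and expansion}\label{sec-clique}

To apply Lemma~\ref{lemma-core} to an arbitrary graph, we need to control its degrees and its short cycles. We first make the maximum degree polynomial in the density. The contraction process in the proof is taken from Dvo\v{r}\'ak~\cite{twd}.

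\begin{lemma}\label{lemma-degree}
Let $H$ be a graph of density $D\ge 20$ such that $\nabla_0(H)=D$ and $\nabla_1(H)\le D^4$. Then $H$ has a $1$-minor with density at least $D/40$ and maximum degree at most $8D^4$.
\end{lemma}
\begin{proof}
Let $n=|V(H)|$ and let $B$ be the set of vertices of degree greater than $8D^4$. Then $|B|<n/(4D^3)$, and $H[B]$ has at most $D|B|\le Dn/20$ edges. If $H-B$ has at least $Dn/4$ edges, then it is the required minor. Otherwise, at least $7Dn/10$ edges have exactly one end in $B$. For $v\notin B$, let $N_v$ be the set of neighbors of $v$ in $B$. Let $A$ be the set of vertices $v\notin B$ with $|N_v|\ge D/5$. Then $\sum_{v\in A}|N_v|\ge Dn/2$.

Start with the edgeless graph $J$ on $B$, and go through the vertices $v\in A$ one at a time. If some $w\in N_v$ is non-adjacent in $J$ to at least $|N_v|/2$ other vertices of $N_v$, then contract $v$ into $w$ and add the missing edges from $w$ to $N_v\setminus\{w\}$ to $J$. If there is no such $w$, stop. Only stars centered in $B$ are contracted, so $J$ is always a $1$-minor of $H$.

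If the process never stopped, then $J$ would end up with at least $Dn/4$ edges and with density greater than $D^4$, contrary to the assumption. Hence it stops at some $v\in A$. At that moment, $J[N_v]$ has minimum degree greater than $|N_v|/2-1$, and so its density is at least $D/20-1/2\ge D/40$. Its maximum degree is less than $|N_v|\le 8D^4$.
\end{proof}

Next, we use a standard combination of pigeonholing by degrees and random sampling.

\begin{lemma}\label{lemma-girth}
There exists $D_0\ge 20$ such that the following holds for all $D\ge D_0$, with $a=\lfloor D^{1/2400}\rfloor$ and $d=a^{200}$. We have $a\ge 100$, and every graph with density at least $D/40$ and maximum degree at most $8D^4$ has a subgraph with maximum degree at most $d$, density at least $7d/a$, and no cycle of length at most $12$.
\end{lemma}
\begin{proof}
We assume throughout that $D$ is large. Note that $d\le D^{1/12}$. The given graph has a bipartite subgraph $H$ of minimum degree at least $D/80$. Divide each side of $H$ according to the value of $\lfloor\log_2\deg_H(v)\rfloor$ into at most $L=\lfloor\log_2(8D^4)\rfloor+1$ classes. Some two classes $A$ and $B$ on opposite sides are joined by $m\ge |E(H)|/L^2$ edges. Let $p$ and $q$ be the largest degrees in $H$ of the vertices of $A$ and of $B$, respectively, where by symmetry $p\le q$. Degrees within a class differ by a factor of at most two, and thus
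$$p|A|\le 2L^2m\quad\text{and}\quad q|B|\le 2L^2m.$$

Let $\sigma=d/8$, so that $\sigma\le D/80\le p$. Form a random graph $F$ by keeping all vertices of $B$, keeping each vertex of $A$ with probability $p/q$, and then keeping each edge of $H$ between the kept vertices with probability $\sigma/p$, all independently. The expected number of vertices of $F$ is $|A|p/q+|B|\le 4L^2m/q$. Each of the $m$ edges between $A$ and $B$ belongs to $F$ with probability $\sigma/q$.

Condition on the event that a particular edge $uv$ belongs to $F$. At each of its ends, the expected number of other edges of $F$ is at most $\sigma$. Hence the probability that $u$ or $v$ has degree greater than $d$ in $F$ is at most $2\sigma/d=1/4$. At most $(pq)^{j-1}$ cycles of length $2j$ in $H[A\cup B]$ contain $uv$, and each of them belongs to $F$ with conditional probability $(p/q)^{j-1}(\sigma/p)^{2j-1}$. Therefore, the probability that $uv$ lies on a cycle of length at most $12$ in $F$ is at most
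$$\sum_{j=2}^6\frac{\sigma^{2j-1}}{p}\le\frac{5d^{11}}{p}\le 400D^{-1/12}\le\frac14.$$

Let $F'$ be obtained from $F$ by deleting all edges that have an end of degree greater than $d$ or lie on a cycle of length at most $12$. The expected number of edges of $F'$ is at least $m\sigma/(2q)=md/(16q)$. Thus the expected value of $|E(F')|-\frac{d}{64L^2}|V(F')|$ is non-negative, and for some outcome $F'$ has density at least $d/(64L^2)$. Since $L=O(\log D)$, this is at least $7d/a$.
\end{proof}

The assumptions of Lemma~\ref{lemma-degree} can be met by choosing the depth of the minor suitably.

\begin{proof}[Proof of Theorem~\ref{thm-clique}]
Let $D_0$ be the constant of Lemma~\ref{lemma-girth}, and let $C=\max(\log D_0,240000)$. We can assume that $\nabla_k(G)\ge D_0$. Choose $r\in\{k,4k,16k,\ldots\}$ to maximize $(\log\nabla_r(G))/r$. The maximum exists, since this ratio is positive and tends to $0$. Let $D=\nabla_r(G)\ge D_0$. The choice of $r$ gives
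$$\frac{\log D}{r}\ge\frac{\log\nabla_k(G)}{k}\quad\text{and}\quad\nabla_{4r}(G)\le D^4.$$

Let $H$ be an $r$-minor of $G$ of density $D$. Then $\nabla_0(H)=D$. By Observation~\ref{obs-comp}, every $1$-minor of $H$ is a $4r$-minor of $G$, and so $\nabla_1(H)\le D^4$. By Lemmas~\ref{lemma-degree} and~\ref{lemma-girth}, some $4r$-minor $H'$ of $G$ satisfies the assumptions of Lemma~\ref{lemma-core} with $a=\lfloor D^{1/2400}\rfloor$. Hence, for some $t\ge 2$,
$$\omega_{10t}(H')\ge a^{2t}\ge D^{t/2400}.$$
Let $m=100tr\ge k$. Since $4r+10t(8r+1)\le m$, Observation~\ref{obs-comp} gives $\omega_m(G)\ge D^{t/2400}$. Consequently,
$$\frac{\log\omega_m(G)}{m}\ge\frac{\log D}{240000\,r}\ge\frac{\log\nabla_k(G)}{Ck},$$
and the theorem follows.
\end{proof}

\section{Small separators and large expansion}\label{sec-examples}

We now construct the classes of Theorem~\ref{thm-tight}. Like Moshkovitz and Shapira~\cite{ms}, we use subgraphs of hypercubes. Ours are the $\mathbf{Z}_2$-homology covers of graphs of logarithmic girth. Such covers were used by Arzhantseva, Guentner and \v{S}pakula~\cite{ags} and by Ostrovskii~\cite{ostrovskii} in the study of metric embeddings.

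\begin{lemma}\label{lemma-cover}
For all integers $d,g\ge 3$, there exists a $d$-regular graph $Y$ of girth at least $g$ such that every subgraph of $Y$ with $n\ge 2$ vertices has a balanced separator of size at most $(12d\log d)\,n/\log n$.
\end{lemma}
\begin{proof}
Let $X$ be the graph from Theorem~\ref{thm-es}. Consider the graph whose vertices are the pairs $(u,S)$ with $u\in V(X)$ and $S\subseteq E(X)$, where $(u,S)$ is adjacent to $(v,S\sd\{uv\})$ for every edge $uv$ of $X$. Let $Y$ be a component of this graph. It is $d$-regular. Each of its cycles projects to a closed non-backtracking walk of the same length in $X$, so its girth is at least $g$.

Fix a vertex $(u,S)$ of $Y$. For any vertex $(v,T)$ of $Y$, the vertices of $X$ incident with an odd number of edges of $S\sd T$ form the set $\{u\}\sd\{v\}$, because $Y$ is connected. Hence $S\sd T$ determines $(v,T)$, and it can be partitioned into a possibly trivial path starting in $u$ and a set of cycles of $X$. Let $x=1/(2d^2)$. Summing over all cycles $K$ of $X$, we have
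$$\sum_K x^{|E(K)|}\le d^g\sum_{j\ge g}(dx)^j\le 2d^g(2d)^{-g}\le 1,$$
and therefore
$$\sum_{(v,T)\in V(Y)}x^{|S\sd T|}\le\Bigl(\sum_{j\ge 0}(dx)^j\Bigr)\prod_K\bigl(1+x^{|E(K)|}\bigr)\le 2e<6.$$
It follows that for every real $r\ge 0$, at most $6x^{-r}\le 6d^{3r}$ vertices $(v,T)$ of $Y$ satisfy $|S\sd T|\le r$. We use this to prove the following claim.
\begin{itemize}
\item[($\star\star$)] \emph{Every subgraph $F$ of $Y$ with $m>12$ vertices has a non-empty set $A$ of at most $m/2$ vertices such that at most $\frac{6d\log d}{\log(m/12)}|A|$ edges of $F$ have exactly one end in $A$.}
\end{itemize}
Let $r=\frac{\log(m/12)}{3\log d}$, so that $6d^{3r}=m/2$. The sum of $|S\sd T|$ over all ordered pairs of vertices $(u,S)$ and $(v,T)$ of $F$ is then at least $m^2r/2$. For $f\in E(X)$, divide the vertices $(u,S)$ of $F$ into two parts according to whether $f\in S$, and let $A_f$ be a part of size at most $m/2$. The same sum equals $\sum_f2|A_f|(m-|A_f|)$, and thus $\sum_f|A_f|\ge mr/4$. Each of the at most $dm/2$ edges of $F$ has exactly one end in $A_f$ for precisely one $f$. Hence some non-empty $A_f$ is left by at most $(2d/r)|A_f|$ edges, which proves ($\star\star$).

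Now consider a subgraph of $Y$ with $n\ge 2$ vertices. If $n<324$, then $\log n<6$ and the whole vertex set is a small enough separator. Otherwise, keep removing sets given by ($\star\star$) as long as more than $2n/3$ vertices remain. In each step, the current number $m$ of vertices satisfies $m/12>n/18\ge\sqrt n$. At the end, the set $B$ of remaining vertices has size between $n/3$ and $2n/3$, and at most $(12d\log d)\,n/\log n$ edges join $B$ to the removed vertices. The ends of these edges in $B$ form a balanced separator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tight}]
(a) Call a vertex of degree at least three a \emph{branch vertex}. Following~\cite{twd}, let $\GG$ consist of the graphs $G$ whose branch vertices are at pairwise distance at least $\log^\alpha|V(G)|$. This class is subgraph-closed. Consider $G\in\GG$ with $n\ge 2$ vertices, and let $L=\log^\alpha n$. In a component with at least two branch vertices, each branch vertex has at least $L/2$ vertices at distance less than $L/2$ from it, and these sets are disjoint. Thus each component has at most $1+2n/L$ branch vertices. Deleting them leaves paths and cycles, so $\tw(G)\le 3+2n/L$. By Lemma~\ref{lemma-tw}, $s_\GG(n)=O(n/\log^\alpha n)$.

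For large $k$, let $h=\lfloor \exp(k^{1/\alpha}/3)\rfloor$ and subdivide each edge of $K_h$ exactly $2k$ times. The resulting graph has at most $kh^2\le\exp(k^{1/\alpha})$ vertices, so it belongs to $\GG$. It contains $K_h$ as a $k$-minor, and hence $\nabla_k(\GG)\ge(h-1)/2$.

(b) For each $d\ge 3$, choose $g_d\ge 3$ with $f(g_d)\ge 12d\log d$, and let $Y_d$ be the graph of Lemma~\ref{lemma-cover} for $d$ and $g_d$. Let $\GG$ consist of all subgraphs of the graphs $Y_d$. Clearly $\nabla_0(\GG)=\infty$. Consider an $n$-vertex subgraph of $Y_d$. If $n<g_d$, then it is a forest and has a balanced separator of size at most $2$. If $n\ge g_d$, then it has a balanced separator of size at most $f(n)\,n/\log n$. This function is non-decreasing for $n\ge 3$, and thus $s_\GG(n)=O(f(n)\,n/\log n)$.
\end{proof}

\section{Sublinear separators and expansion}\label{sec-main}

It remains to connect shallow minors with separators. As in~\cite{dn16,er}, we find a subgraph of the minor that has few edges and large treewidth, and we lift it to a small subgraph of the original graph. Esperet and Raymond obtain this subgraph from the treewidth sparsifiers of Chekuri and Chuzhoy~\cite{cc}, which lose a polylogarithmic factor. We sample edges instead.

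\begin{lemma}\label{lemma-sample}
Let $\GG$ be a subgraph-closed class, let $k\ge 1$, and let $H$ be an $n$-vertex $k$-minor of a graph $G\in\GG$, with density $\rho>0$. Suppose that $0<\beta\le 1/12$ and that every subgraph of $H$ with at most $3n/4$ vertices has density at most $(1-2\beta)\rho$. Then
$$\beta n\le 16\,s_\GG(7kn/\beta).$$
\end{lemma}
\begin{proof}
Consider a partition of $V(H)$ into sets $A$, $B$ and $X$ with $|A|,|B|\le 2n/3$ and $|X|\le\beta n$. Both $A\cup X$ and $B\cup X$ have size at most $3n/4$. Hence the number of edges of $H$ that do not join $A$ to $B$ is at most
$$(1-2\beta)\rho\,(n+|X|)\le(1-\beta)|E(H)|.$$
Choose $m=\lceil 2n/\beta\rceil\le 3n/\beta$ edges of $H$ uniformly and independently at random. The probability that none of them joins $A$ to $B$ is at most $(1-\beta)^m\le e^{-2n}$, and there are at most $3^n<e^{2n}$ partitions. Therefore $H$ has a spanning subgraph $F$ with at most $m$ edges that has no balanced separator of size at most $\beta n$. By Lemma~\ref{lemma-tw}, $\beta n<\tw(F)+1$.

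Each vertex of $F$ corresponds to a subgraph of $G$ of radius at most $k$. Keep the center of each of these subgraphs. For each edge of $F$, keep a corresponding edge of $G$, together with paths of length at most $k$ from its ends to the centers within the two subgraphs. This gives a subgraph $G'$ of $G$ with at most $n+2km\le 7kn/\beta$ vertices that contains $F$ as a minor. By Theorem~\ref{thm-dn}, $\tw(F)\le\tw(G')\le 15s_\GG(7kn/\beta)$. Since $s_\GG(7kn/\beta)\ge 1$, the lemma follows.
\end{proof}

Every clique on at least two vertices satisfies the density assumption with $\beta=1/12$, which gives the following.

\begin{corollary}\label{cor-clique}
If $\GG$ is subgraph-closed, $G\in\GG$, $m\ge 1$ and $h=\omega_m(G)\ge 2$, then $h\le 192\,s_\GG(84mh)$.
\end{corollary}

Parts (a) and (b) of the main result now follow from Theorem~\ref{thm-clique}. For part (c), we apply Lemma~\ref{lemma-sample} to a minor that maximizes the density divided by a slowly varying function of its order, a device going back to Koml\'os and Szemer\'edi~\cite{ks}.

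\begin{proof}[Proof of Theorem~\ref{thm-main}]
A balanced separator of a graph is also a balanced separator of each of its spanning subgraphs. Hence closing the hereditary class $\GG$ under subgraphs does not change $s_\GG$, and we can assume that $\GG$ is subgraph-closed.

Suppose that $s_\GG(n)\le An/\log^\alpha n$ for all $n\ge n_0$, where $A>0$ and $\alpha\ge 1$. If $G\in\GG$, $m\ge 1$, $84m\ge n_0$ and $h=\omega_m(G)\ge 2$, then Corollary~\ref{cor-clique} gives $\log^\alpha(84mh)\le 192\cdot 84Am$. Consequently,
\begin{equation}\label{eq-omega}
\log\omega_m(\GG)\le(16128\,Am)^{1/\alpha}\quad\text{whenever $m\ge 1$ and $84m\ge n_0$.}
\end{equation}

(a) With $\alpha=1$, the constant $A$ can be taken arbitrarily small by increasing $n_0$. Thus (\ref{eq-omega}) shows that $(\log\omega_m(\GG))/m$ tends to $0$. By Theorem~\ref{thm-clique}, $\nabla_k(\GG)\le e^{o(k)}$.

(b) We can choose $A$ so that $n_0=2$. Since $\alpha\ge 1$, the function $m^{1/\alpha-1}$ is non-increasing. By Theorem~\ref{thm-clique} and (\ref{eq-omega}), for every $k\ge 1$,
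$$\nabla_k(\GG)\le\exp\bigl(C+C(16128\,Ak)^{1/\alpha}\bigr).$$
Since also $\nabla_0(\GG)\le\nabla_1(\GG)$, the class has bounded expansion.

(c) Let $K=(2^{17}c/\varepsilon^2)^{1/\varepsilon}k^{1/\varepsilon-1}$, and suppose that $\nabla_k(G)>4K$ for some $G\in\GG$. For $x>0$, let
$$\psi(x)=2-\min\bigl(1,(K/x)^{\varepsilon/2}\bigr).$$
This function is non-decreasing and $1\le\psi(x)<2$. Choose a $k$-minor $H$ of $G$, with $n$ vertices and density $\rho$, so that $\rho/\psi(n)$ is maximum. Then $\rho\ge\rho/\psi(n)>2K$, and thus $n>2\rho>4K$. Let
$$\beta=\frac{\varepsilon}{32}(K/n)^{\varepsilon/2}\le\frac1{12}.$$
Since $3n/4>K$ and $\log(4/3)>1/4$, we have
$$\psi(n)-\psi(3n/4)=\bigl((4/3)^{\varepsilon/2}-1\bigr)(K/n)^{\varepsilon/2}\ge 4\beta\ge 2\beta\psi(n).$$
By the choice of $H$, each of its subgraphs with at most $3n/4$ vertices has density at most $\rho\,\psi(3n/4)/\psi(n)\le(1-2\beta)\rho$. Lemma~\ref{lemma-sample} now gives
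$$\beta n\le 16c\,(7kn/\beta)^{1-\varepsilon}\le 112c\,k^{1-\varepsilon}n^{1-\varepsilon}/\beta,$$
that is, $\beta^2n^\varepsilon\le 112c\,k^{1-\varepsilon}$. On the other hand, the definitions of $\beta$ and $K$ give $\beta^2n^\varepsilon=\varepsilon^2K^\varepsilon/2^{10}=128c\,k^{1-\varepsilon}$. This contradiction shows that $\nabla_k(\GG)\le 4K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ags} G.~Arzhantseva, E.~Guentner, and J.~\v{S}pakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal., 22 (2012), pp.~22--36.

\bibitem{brambles} N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, and P.~Micek, \emph{Shallow brambles}, Discrete Math. Theor. Comput. Sci., 27(3) (2025). arXiv:2502.04177.

\bibitem{cc} C.~Chekuri and J.~Chuzhoy, \emph{Degree-3 treewidth sparsifiers}, in Proc. 26th ACM-SIAM Symposium on Discrete Algorithms, 2015, pp.~242--255.

\bibitem{twd} Z.~Dvo\v{r}\'ak, \emph{Sublinear separators, fragility and subexponential expansion}, European J. Combin., 52 (2016), pp.~103--119. arXiv:1404.7219.

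\bibitem{classes} Z.~Dvo\v{r}\'ak, \emph{On classes of graphs with strongly sublinear separators}, European J. Combin., 71 (2018), pp.~1--11. arXiv:1710.03117.

\bibitem{note} Z.~Dvo\v{r}\'ak, \emph{A note on sublinear separators and expansion}, European J. Combin., 93 (2021). arXiv:2001.09679.

\bibitem{dn16} Z.~Dvo\v{r}\'ak and S.~Norin, \emph{Strongly sublinear separators and polynomial expansion}, SIAM J. Discrete Math., 30 (2016), pp.~1095--1101. arXiv:1504.04821.

\bibitem{dn19} Z.~Dvo\v{r}\'ak and S.~Norin, \emph{Treewidth of graphs with balanced separations}, J. Combin. Theory Ser. B, 137 (2019), pp.~137--144.

\bibitem{es} P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe, 12 (1963), pp.~251--257.

\bibitem{er} L.~Esperet and J.-F.~Raymond, \emph{Polynomial expansion and sublinear separators}, European J. Combin., 69 (2018), pp.~49--53. arXiv:1705.01438.

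\bibitem{foxpach} J.~Fox and J.~Pach, \emph{Separator theorems and Tur\'an-type results for planar intersection graphs}, Adv. Math., 219 (2008), pp.~1070--1080.

\bibitem{drc} J.~Fox and B.~Sudakov, \emph{Dependent random choice}, Random Structures Algorithms, 38 (2011), pp.~68--99.

\bibitem{ks} J.~Koml\'os and E.~Szemer\'edi, \emph{Topological cliques in graphs II}, Combin. Probab. Comput., 5 (1996), pp.~79--90.

\bibitem{lrt} R.~J.~Lipton, D.~J.~Rose, and R.~E.~Tarjan, \emph{Generalized nested dissection}, SIAM J. Numer. Anal., 16 (1979), pp.~346--358.

\bibitem{ms} G.~Moshkovitz and A.~Shapira, \emph{Decomposing a graph into expanding subgraphs}, Random Structures Algorithms, 52 (2018), pp.~158--178. arXiv:1502.00409.

\bibitem{grad2} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Grad and classes with bounded expansion II. Algorithmic aspects}, European J. Combin., 29 (2008), pp.~777--791.

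\bibitem{nesbook} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

\bibitem{structural} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Structural sparsity}, Russian Math. Surveys, 71 (2016), pp.~79--107.

\bibitem{ostrovskii} M.~I.~Ostrovskii, \emph{Low-distortion embeddings of graphs with large girth}, J. Funct. Anal., 262 (2012), pp.~3548--3555.

\bibitem{plotkin} S.~Plotkin, S.~Rao, and W.~D.~Smith, \emph{Shallow excluded minors and improved graph decompositions}, in Proc. 5th ACM-SIAM Symposium on Discrete Algorithms, 1994, pp.~462--470.

\bibitem{rs2} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. II. Algorithmic aspects of tree-width}, J. Algorithms, 7 (1986), pp.~309--322.

\bibitem{rosenfeld} M.~Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin., 27(3) (2020), P3.43.

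\end{thebibliography}

\end{document}
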